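# Maszczyk's pairing between Lie–Rinehart and cyclic homology: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maszczyk's theorem pairs the $p$-th homology of a super Lie–Rinehart algebra, with coefficients in traces on the $p$-th power of an ideal, with the image of Connes's periodicity map. We give a short direct construction of this pairing that uses neither a cyclicity lemma nor Connes's exact sequence. The original construction overlooks a boundary term, and in the stated generality it fails for every $p\ge1$. Under the original hypotheses, our proof gives the pairing on exactly those homology classes for which Maszczyk's formula is well defined. These include all his worked examples. We also show that no canonical pairing extends it to all classes.

## 1. Introduction

Let $(L,R)$ be a super Lie–Rinehart algebra with $\mathbb Q\subset R$, and let $k=R^L$. Suppose that $(L,R)$ acts by superderivations on an associative $R$-superalgebra $B$ and preserves a two-sided ideal $J$. Let
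$$A\to B\times_{B/J}(B/J)^L$$
be a homomorphism of $k$-superalgebras. Equivalently, we have a homomorphism $A\to B$, omitted from the notation, with $X(a)\in J$ for all $X\in L$ and $a\in A$. We call all this a *datum*. Put $J^0=B$ and
$$M_q=J^q/[B,J^q]=H_0(B,J^q),\qquad M_q^*=\operatorname{Hom}_k(M_q,k)=H^0(B,(J^q)^*).$$

The main theorem of Maszczyk [Ma, Theorem 1] asserts that there is a nontrivial canonical pairing
$$H_p(L,R;M_p^*)\otimes_k S\big(HC_{p+2}(A/k)\big)\longrightarrow k. \tag{1}$$
For $z=\tau\otimes X_1\wedge\dots\wedge X_p$, it is given on chains by
$$\Phi_z(a_0\otimes\dots\otimes a_p)=\sum_{\sigma\in\Sigma_p}\operatorname{sgn}(\sigma)\,\tau\big(a_0X_{\sigma(1)}(a_1)\cdots X_{\sigma(p)}(a_p)\big). \tag{2}$$
"Nontrivial" means nonzero for suitable data. Corollary 1 of [Ma] is the resulting pairing with $HP_p(A/k)$. Theorem 2 of [Ma] asserts a dual map $HP_p(A/k)\to H^p(L,R;M_p)$.

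### Previous results

For a Lie algebra and an invariant trace on the whole algebra, the construction is due to Connes [C1, C2]. Hopf-cyclic generalizations were given by Connes–Moscovici [CM], Khalkhali–Rangipour [KR] and, for Hopf algebroids, Hassanzadeh [H]. Nest and Tsygan [NT, Theorem 4.3] constructed a related action of Lie algebra chains on the periodic cyclic complex.

For traces defined only on $J^p$, the only argument for (1) that I know is the one in [Ma]. It states three chain identities, which are used to descend through Hochschild boundaries, the cyclic relation and Lie–Rinehart boundaries. It then applies Connes's long exact sequence. I know of no earlier correction.

### What is new

**A shorter proof.** We work with one map $\chi$ from Hochschild chains to Lie–Rinehart cochains. After one lemma, proved below from the Leibniz rule, the main step is the line
$$(p+1)\,d\chi(x_p)=\chi(\mathbf Bx_p)=-\chi(bx_{p+2})=0.$$
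The cyclicity lemma and the exact sequence are not needed, and the pairing and the dual map are obtained together. There are no flatness, projectivity or finiteness assumptions.

The model for $\chi$ is the classical map from Hochschild chains to differential forms, which turns $\mathbf B$ into $d$ [R, C1, LQ]. Parts (i) and (iii) of our lemma are cochain forms of the identities stated in Lemmas 1 and 3 of [Ma]. No result of [Ma] is used.

**The exact range of validity.** I do not prove that (2) induces (1) for every datum, because this is false. Section 5.1 gives a counterexample on the unit interval. Theorem 1 keeps all the hypotheses of [Ma] and gives the pairing on every class for which (2) is well defined. It also shows that the three statements of [Ma] hold without restriction if $J^p$ is replaced by $J^{p-1}$. Section 4 proves them exactly as printed in several general cases.

**No other formula removes the restriction.** For each $p\geq1$, Theorem 4 gives a datum for which our pairing is nonzero but every canonical pairing on the full groups in (1) is zero.

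## 2. Notation and statement

Algebras and homomorphisms are unital. Everything is $\mathbb Z/2$-graded, commutators are supercommutators, and duals contain both even and odd maps.

As in [Ma], Koszul signs are suppressed. Each monomial carries the Koszul sign of the permutation taking the order $\tau,X_0,X_1,\dots,a_0,a_1,\dots$ to the order in which these homogeneous symbols are written. This sign depends only on the final order. Hence all the cancellations below hold in the graded case.

### Cyclic homology

Let $C_n(A)=A^{\otimes_k(n+1)}$ for $n\ge0$, and $C_n(A)=0$ for $n<0$. On $C_n(A)$ put
$$t(a_0\otimes\dots\otimes a_n)=(-1)^na_n\otimes a_0\otimes\dots\otimes a_{n-1},\qquad sy=1\otimes y,$$
$$N=1+t+\dots+t^n,\qquad \mathbf B=(1-t)sN.$$
Let $b$ be the Hochschild boundary.

We use the standard definitions [Lo, §§2.1, 2.2, 5.1]. Cyclic homology is the homology of
$$\mathrm{Tot}_n=C_n(A)\oplus C_{n-2}(A)\oplus\cdots$$
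with differential
$$(x_n,x_{n-2},\dots)\mapsto(bx_n+\mathbf Bx_{n-2},\ bx_{n-2}+\mathbf Bx_{n-4},\dots).$$
The map $S$ deletes the first component. Periodic cyclic homology is the homology of $\prod_nC_n(A)$ under $b+\mathbf B$, graded by the parity of $n$. Truncation gives a natural map $HP_p\to S(HC_{p+2})$.

### Lie–Rinehart homology

By the Leibniz rule, $J^q$ and $M_q$ are left $(L,R)$-modules. For such a module $M$, the complex $C^n(L,R;M)=\operatorname{Hom}_R(\bigwedge_R^nL,M)$ has differential
$$d\omega(X_0,\dots,X_n)=\sum_i(-1)^iX_i\,\omega(\dots\widehat X_i\dots)+\sum_{i<j}(-1)^{i+j}\omega([X_i,X_j],\dots\widehat X_i\dots\widehat X_j\dots).$$
The dual $M^*$ is a right module, with $\tau\cdot X=\tau\circ X$. The boundary on $M^*\otimes_R\bigwedge_R^\bullet L$ is the term-by-term transpose of this formula. Thus evaluation satisfies $\langle\partial z,\omega\rangle=\langle z,d\omega\rangle$ and induces
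$$H_p(L,R;M^*)\otimes_kH^p(L,R;M)\to k. \tag{3}$$

Write $\operatorname{Alt}$ for the signed sum over all permutations of the $X_i$ that occur in an expression. Define $\chi:C_n(A)\to C^n(L,R;J^n)$ by
$$\chi(a_0\otimes\dots\otimes a_n)(X_1,\dots,X_n)=\operatorname{Alt}\ a_0X_1(a_1)\cdots X_n(a_n).$$
This is $R$-multilinear in the $X_i$ because $R$ is central in $B$. It is $k$-multilinear in the $a_i$ because $L$ kills $k$. Formula (2) reads $\Phi_z(y)=\langle z,\chi(y)\rangle$.

**Theorem 1.** *Fix a datum and $p\ge0$.*

**(a)** *If $x=(x_{p+2},x_p,\dots)$ is a cycle in $\mathrm{Tot}_{p+2}$, then $\chi(x_p)$ is a cocycle in $C^p(L,R;M_p)$. So is $\chi(\mathbf By)$ for every $y\in C_{p-1}(A)$.*

*Let $E_p\subset H^p(L,R;M_p)$ consist of the classes $[\chi(\mathbf By)]$. Let $E_p^\perp\subset H_p(L,R;M_p^*)$ be its annihilator under (3).*

**(b)** *The rule $S[x]\mapsto[\chi(x_p)]$ defines a canonical map*
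$$S\big(HC_{p+2}(A/k)\big)\to H^p(L,R;M_p)/E_p.$$
*Hence (2) defines a canonical pairing*
$$E_p^\perp\otimes_kS\big(HC_{p+2}(A/k)\big)\to k,\qquad [z]\otimes S[x]\mapsto\Phi_z(x_p).$$

**(c)** *This domain is maximal. If $z$ is a cycle with $[z]\notin E_p^\perp$, then (2) is nonzero on a representative of the zero class.*

**(d)** *For $p\ge1$, the same formulas define, with no restriction on the classes,*
$$S\big(HC_{p+2}(A/k)\big)\to H^p(L,R;M_{p-1}),\qquad H_p(L,R;M_{p-1}^*)\otimes_kS\big(HC_{p+2}(A/k)\big)\to k.$$

**(e)** *These maps and pairings induce ones on $HP_p(A/k)$. All are nontrivial in every degree in which they are defined.*

Here "canonical" means natural for homomorphisms of data over $(L,R)$.

## 3. The proof

**Lemma 2.** *Let $y\in C_n(A)$ and $w\in C_{n+1}(A)$. Write $\equiv$ for congruence of values modulo $[B,J^n]$. Then*

- **(i)** $\chi(bw)\equiv0$;
- **(ii)** $d\chi(y)=\chi(sy)$;
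- **(iii)** $\chi(\mathbf By)=\chi(sNy)\equiv(n+1)\,d\chi(y)$.

*Proof.* Take $y=a_0\otimes\dots\otimes a_n$ and $w=y\otimes a_{n+1}$. Put
$$W(X_1,\dots,X_n)=a_0X_1(a_1)\cdots X_n(a_n)\in J^n.$$

(i) Expand each factor $X_i(a_ia_{i+1})$ in $\chi(bw)$ by the Leibniz rule. The sum telescopes, leaving
$$\chi(bw)=(-1)^n\operatorname{Alt}\,(Wa_{n+1}-a_{n+1}W)\equiv0.$$

(ii) For $\omega=\operatorname{Alt}W$, the definition of $d$ reads
$$d\omega=\operatorname{Alt}\Big(X_0W(X_1,\dots,X_n)-\tfrac12\sum_{m=1}^nW(X_1,\dots,[X_0,X_m],\dots,X_n)\Big).$$
The factor $\frac12$ appears because $\operatorname{Alt}$ produces each bracket in both orders. Expand $X_0W$ by the Leibniz rule. The term containing $X_0(a_0)$ gives $\chi(sy)$. In each other term, $\operatorname{Alt}$ allows us to replace $X_0X_m(a_m)$ by $\frac12[X_0,X_m](a_m)$. These terms therefore cancel the bracket sum.

(iii) Since $X(1)=0$, we have $\chi ts=0$, so $\chi\mathbf B=\chi sN$. A cyclic relabelling of $X_0,\dots,X_n$ has sign $(-1)^n$, which cancels the sign in $t$. Thus
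$$\chi(sty)=\operatorname{Alt}\ X_n(a_n)\cdot X_0(a_0)\cdots X_{n-1}(a_{n-1})\equiv\chi(sy),$$
because the product after the dot lies in $J^n$. So each of the $n+1$ terms of $\chi(sNy)$ is congruent to $\chi(sy)=d\chi(y)$. ∎

*Proof of Theorem 1.*

(a) We have $bx_{p+2}+\mathbf Bx_p=0$ and $[B,J^{p+1}]\subset[B,J^p]$. Hence Lemma 2 gives, in $C^{p+1}(L,R;M_p)$,
$$(p+1)\,d\chi(x_p)=\chi(\mathbf Bx_p)=-\chi(bx_{p+2})=0.$$
Divide by $p+1$. For the second assertion take $x=(0,\mathbf By,by,0,\dots)$, which is the boundary of $(0,0,y,0,\dots)$.

(b) If $Sx$ is a boundary, then $x_p=bw+\mathbf By$ for some $w$ and $y$. By Lemma 2(i), $[\chi(x_p)]=[\chi(\mathbf By)]\in E_p$. So the map is well defined, and (3) gives the pairing. Both are natural because $\chi$ is.

(c) By the definition of $E_p^\perp$, there is $y$ with $\Phi_z(\mathbf By)\neq0$. But $\mathbf By$ is the first component of the boundary $(\mathbf By,by,0,\dots)\in\mathrm{Tot}_p$. It also lies in the image of $1-t$, so the same failure occurs in Connes's quotient complex.

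(d) By Lemma 2(iii), $\chi(\mathbf By)=p\,d\chi(y)$ in $C^p(L,R;M_{p-1})$. So the map induced by $M_p\to M_{p-1}$ kills $E_p$. Now use (b) and (3).

(e) Compose with $HP_p\to S(HC_{p+2})$. For nontriviality take $k=R=\mathbb Q$ and
$$A=B=J=A_0:=\mathbb Q[u_1^{\pm1},\dots,u_p^{\pm1}].$$
Let $L$ be spanned by the commuting derivations $X_i=u_i\,\partial/\partial u_i$, and let $\tau$ be the constant term. Then $z=\tau\otimes X_1\wedge\dots\wedge X_p$ is a cycle. Also $E_p=0$: this is trivial for $p=0$, and follows from the proof of (d) for $p\ge1$, since $M_p=M_{p-1}$. Put
$$x_p=\sum_{\sigma\in\Sigma_p}\operatorname{sgn}(\sigma)\,(u_1\cdots u_p)^{-1}\otimes u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(p)}. \tag{4}$$
Commutativity gives $bx_p=0$, and direct evaluation gives $\Phi_z(x_p)=p!$.

It remains to extend $x_p$ to a periodic cycle. The Koszul complex on the elements $u_i\otimes1-1\otimes u_i$ is a free bimodule resolution of $A_0$ of length $p$. So $HH_n(A_0)=0$ for $n>p$. We can therefore solve $bx_{n+2}=-\mathbf Bx_n$ successively for $n=p,p+2,\dots$, since each right side is a $b$-cycle of degree greater than $p$. Take the components below degree $p$ to be zero. ∎

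## 4. Cases where the printed statements hold

When $E_p=0$, Theorem 1 gives Theorem 1, Corollary 1 and Theorem 2 of [Ma] exactly as printed. This always holds for $p=0$.

**Corollary 3.** *Let $p\geq1$. In each of the following cases $E_p=0$, and $\Phi_z\circ s=0$ for every $p$-cycle $z$.*

1. *$J^{p-1}=J^p$; for example, $J=B$.*
2. *The image of $A$ lies in $B^L+J$.*
3. *(Fredholm modules.) $R=k$, and $L$ is abelian on one odd generator $D$. This generator acts as $[F,-]$, where $F\in B$ is odd and $F^2=1$.*

*Proof.* Let $y=a_1\otimes\dots\otimes a_p$. Since $\chi\mathbf B=\chi sN$, it suffices to show that $\chi(sy)$ is a coboundary in $C^p(L,R;M_p)$.

1. We have $\chi(sy)=d\chi(y)$, and $\chi(y)$ takes values in $J^{p-1}=J^p$.

2. Write $a_1=c+j$ with $c\in B^L$ and $j\in J$. The computation in Lemma 2(ii) is valid for entries in $B$. It gives $\chi(sy)=d\chi(j\otimes a_2\otimes\dots\otimes a_p)$, and the cochain being differentiated takes values in $J^p$.

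3. The value $\chi(sy)(D,\dots,D)$ is a multiple of $\omega=D(a_1)\cdots D(a_p)\in J^p$. Since $D^2=0$, we have $D\omega=0$. Also $DF=2$. Hence $2\omega=D(F\omega)=[F,F\omega]\in[B,J^p]$. ∎

Case 3 covers the index formula of [Ma, §4]. Case 1 covers the Connes–Kubo formula (§5), the noncommutative torus (§6) and the circle in §3.

The remaining worked example in [Ma] is the cylinder $S^1\times[-\pi,\pi]$ of §3, with coordinates $(\varphi,\psi)$. There $p=1$, and each $a\in A$ pulls back to a function $g$ that takes one and the same constant value on both boundary circles. For the cycle $z$ used there,
$$\Phi_z(1\otimes a)=\pm\frac1{2\pi}\iint\Big(\frac{\partial_\varphi g}{1+\cos\psi}+\partial_\psi g\Big)\,d\varphi\,d\psi=0.$$
Indeed, the first term integrates to zero in $\varphi$ and the second in $\psi$. So $\Phi_z\circ s=0$ and $[z]\in E_1^\perp$ here too.

In all these cases the pairing can also be computed in Connes's complex $C_\bullet(A)/(1-t)$, as is done in [Ma]. Let $b'$ be $b$ without its last face, so that $1-t=bs+sb'$. Then $\Phi_z\circ b=0$ and $\Phi_z\circ s=0$ imply $\Phi_z\circ(1-t)=0$. The standard identification of the two models takes the first component of a cycle modulo $1-t$, so the values agree.

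## 5. The correction is necessary

Nothing in this section is needed for the proof of Theorem 1.

### 5.1. A counterexample to the original construction

Take $k=R=\mathbb R$, $p=1$ and $A=B=C^\infty[0,1]$, with coordinate $v$. Let $J=v(1-v)B$ be the ideal of functions vanishing at both endpoints. Put
$$L=\mathbb RX,\qquad X=v(1-v)\frac d{dv},\qquad \tau(g)=\int_0^1\frac{g(v)}{v(1-v)}\,dv\quad(g\in J).$$
Then $X(A)\subset J$, so this is a datum. It is of the geometric kind considered in [Ma, §3].

For $g\in J$ we have $\tau(Xg)=g(1)-g(0)=0$. Thus $z=\tau\otimes X$ is a cycle. Formula (2) becomes
$$\Phi_z(a_0\otimes a_1)=\int_0^1a_0\,a_1'\,dv.$$
The chain
$$\mathbf Bv=(1-t)(1\otimes v)=1\otimes v+v\otimes1$$
represents $0\in S(HC_3(A))$, but $\Phi_z(\mathbf Bv)=1$. So (2) does not induce (1).

The error lies in Lemma 2 of [Ma], which asserts that $\Phi_z$ kills the image of $1-t$ for every cycle $z$. Its proof evaluates $\partial z$ on $a_pa_0\otimes a_1\otimes\dots\otimes a_{p-1}$. The resulting products contain only $p-1$ derivatives, so they are only known to lie in $J^{p-1}$. The equation $\partial z=0$ concerns functionals on $J^p$ and does not apply to them.

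### 5.2. No canonical extension exists

Over a field, one can extend our pairing to all of $H_p(L,R;M_p^*)$ by choosing a complement of $E_p^\perp$. A canonical pairing, however, must at least be invariant under automorphisms of the datum.

**Theorem 4.** *For every $p\ge1$ there is a datum with $k=R=\mathbb Q$ for which the pairing of Theorem 1(b) is nonzero, but every automorphism-invariant pairing (1) is zero. The same holds with $HP_p$ in place of $S(HC_{p+2})$. Every equivariant linear map $HP_p(A)\to H^p(L,R;M_p)$ is also zero for this datum.*

We use two results of Goodwillie [G] on unital $\mathbb Q$-algebras; see also [Lo, §4.1].

- If $A$ is nonnegatively graded by weight, then $S$ vanishes on the positive-weight part of $HC_*(A)$.
- If $I\subset A$ is a nilpotent ideal, then $HP_*(A)\to HP_*(A/I)$ is an isomorphism.

*Proof.* **The datum.** Let $K=\mathbb Q[\epsilon]/(\epsilon^2)$ with $\epsilon$ even, and let $A=K[u_1^{\pm1},\dots,u_p^{\pm1}]$. Let $B=\Omega^\bullet_{A/K}$, graded by the parity of forms, and let $J=\Omega^{\ge1}_{A/K}$. Regard $A$ and $B$ as $\mathbb Q$-algebras. Let $L=\mathbb QD$, where the odd element $D$ acts as the de Rham differential.

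The algebra $B$ is supercommutative, so
$$M_p=J^p=A\theta,\qquad \theta=\frac{Du_1}{u_1}\cdots\frac{Du_p}{u_p}.$$
This space has basis $u^m\theta,\ \epsilon u^m\theta$ for $m\in\mathbb Z^p$. The element $D$ acts on it by zero, and $[D,D]=0$. So all Lie–Rinehart differentials vanish, and
$$H^p(L,R;M_p)=M_p,\qquad H_p(L,R;M_p^*)=M_p^*.$$

**Our pairing is nonzero.** Let $\rho\in M_p^*$ be the coefficient of the basis vector $\theta$, and let $z=\rho\otimes D^{\wedge p}$. Then
$$\Phi_z(a_0\otimes\dots\otimes a_p)=p!\,\rho(a_0\,Da_1\cdots Da_p).$$
The residue $\rho$ kills exact forms. Hence $\Phi_z\circ s=0$ and $[z]\in E_p^\perp$. On the periodic cycle extending (4), the pairing has value $(p!)^2$.

**Invariant pairings vanish.** Consider the following automorphisms of $A$, each fixing the generators not shown:
$$g_0:\epsilon\mapsto2\epsilon,\qquad g_i:u_i\mapsto(1+\epsilon)u_i\quad(1\le i\le p),\qquad g_{p+1}:u_1\mapsto(1+\epsilon u_1)u_1.$$
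They preserve $K$, so they extend to automorphisms of $B$ that commute with $D$ and preserve $J$. They all induce the identity on $A/(\epsilon)=A_0$.

Give $\epsilon$ weight one. By Goodwillie's results, reduction modulo $\epsilon$ is injective on both $S(HC_{p+2}(A))$ and $HP_p(A)$. Hence every $g_i$ acts trivially on both groups.

On the other hand, the $g_i$ have no common nonzero fixed vector in $M_p$:

- A vector fixed by $g_0$ has the form $\sum_m c_mu^m\theta$ with $c_m\in\mathbb Q$.
- For $1\le i\le p$, the map $g_i$ multiplies $u^m\theta$ by $1+m_i\epsilon$. This forces $c_m=0$ for $m\neq0$.
- Finally, $g_{p+1}\theta=(1+\epsilon u_1)\theta$, which forces $c_0=0$.

Thus the map $M_p\to M_p^{\oplus(p+2)}$, $\omega\mapsto(g_i\omega-\omega)_i$, is injective. Its transpose is surjective, so every $\tau\in M_p^*$ can be written as
$$\tau=\sum_{i=0}^{p+1}(\tau_i\circ g_i-\tau_i).$$
If $\beta$ is an invariant pairing and $c$ lies in $S(HC_{p+2}(A))$ or in $HP_p(A)$, then
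$$\beta(\tau,c)=\sum_i\beta\big(\tau_i,(g_i)_*c-c\big)=0.$$
Likewise, an equivariant map $HP_p(A)\to M_p$ takes values in the common fixed vectors, so it is zero. ∎
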